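\documentclass[pra,aps,letterpaper,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{A Quantum-Enhanced Gravitational-Wave Detector Without Filter Cavities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum noise in a laser-interferometric gravitational-wave (GW) detector
consists of shot noise and radiation pressure noise. Squeezed light of fixed
angle lowers one by raising the other \cite{caves,goda}. Present detectors
lower both by storing the squeezed light in a long filter cavity
\cite{kimble,ganapathy}, whose loss limits the gain. The alternative based on
entangled beams gives up 3 dB of squeezing \cite{ma}. Here we show
theoretically that both penalties can be avoided. A train of identical,
unentangled grid states \cite{gkp}, read out by fixed-angle homodyne
detection, reaches the noise of \textit{lossless} frequency-dependent
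squeezing over the whole sampled band, up to an exponentially small excess.
For 15 dB states and 5\% loss in both injection and readout, the excess is
below 0.7 dB, less than that of any filter losing more than 1.7\%. At low
loss, sharp grid states deliver all the information that any injected state
can give with this readout, whereas independent Gaussian pulses deliver at
most half. A second construction covers continuous operation, with a rate of
grid states that does not depend on the bandwidth.
\end{abstract}

\maketitle

\section{Introduction}
The quantum noise of an interferometer is set by the field that enters its
antisymmetric port \cite{caves}. The phase quadrature of this field appears
directly in the readout as shot noise. The amplitude quadrature pushes the
suspended mirrors and appears later as radiation pressure noise. Goda
\textit{et al.} \cite{goda} injected squeezed vacuum into a suspended
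prototype and improved its displacement sensitivity by 44\% in the band
dominated by shot noise. Observatories have since reached about 6 dB of shot
noise reduction \cite{lough,capote}.

Reducing both noises requires a different squeezed quadrature at each
frequency. Kimble \textit{et al.} \cite{kimble} showed that a detuned filter
cavity provides this rotation, and LIGO has used one to pass the standard
quantum limit (SQL) \cite{ganapathy,jia}. The filter must store light for
milliseconds, so its loss per unit length limits the enhancement at low
frequencies \cite{khalili,kwee}. Ma \textit{et al.} \cite{ma} use
Einstein-Podolsky-Rosen (EPR) entangled beams and let the interferometer
filter the idler beam. This doubles the squeezed variance and exposes a
second beam to loss. Current design studies still weigh these two penalties
against each other \cite{zhao}. Variation measurements that modulate the
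readout in time offer another route below the SQL \cite{dkv,dk}.

Non-Gaussian light has been studied much less. Maliakal \textit{et al.}
\cite{maliakal} recently optimized single-mode states against loss and phase
noise. They suggested that non-Gaussian states might evade back-action and
make filter cavities unnecessary, but cautioned that such states would have
to be prepared separately at each resolved frequency. We prove a form of
their suggestion and show that the separate preparation is not required.

We use the grid states of Gottesman, Kitaev, and Preskill \cite{gkp}, in
which two conjugate quadratures are both sharp modulo a lattice. These states
are known to sense small displacements of an oscillator in both directions
\cite{dtw}, and their readout can prepare that oscillator for the next round
\cite{labarca}. In our problem the grid state belongs to the light, and the
mirror needs no preparation. The key observation is that a kicked free mass
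drifts by $1,2,3,\ldots$ times a fixed distance after $1,2,3,\ldots$ equal
time steps. If the kicks lie on a suitable lattice, the accumulated
back-action is a whole number of lattice spacings and can be removed from the
data. Integer combinations of lattice points are exploited in the same spirit
in classical communication \cite{nazer}.

\section{Detector}
We model the differential motion $x$ of the mirrors as a free mass $m$. In the
$n$th time step, of length $\tau$, it interacts with one optical mode through
the Hamiltonian $-\hbar\alpha\, g(t-n\tau)\,x X_n^{\rm in}$. Here $\alpha$ is
proportional to the carrier amplitude, and $g\ge0$ has unit integral and is
supported in $[0,\tau]$. The source emits amplitude and phase quadratures with
$[X_n,Y_n]=i$, so vacuum has variance $1/2$. The light is injected with
efficiency $\eta_i$, and the outgoing phase quadrature is detected with
efficiency $\eta_r$. We define
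\begin{equation}
k=\frac{\hbar\alpha^2\tau}{m}\equiv(\Omega_q\tau)^2,\qquad
b=\frac1\tau\iint_{t>t'} g(t)g(t')(t-t')\,dt\,dt',\qquad
Z_n=Y_n+kbX_n .
\end{equation}
Short carrier pulses give $b=0$. A cavity mode that is loaded, held for a
time $\tau$ under a steady carrier, and then released gives $b=1/6$. The limit
$\tau\to0$ at fixed $\Omega_q$ is the usual continuously operated tuned
interferometer, at frequencies below its optical bandwidth.

The unknown initial position and velocity are removed by taking the second
difference of the record, where $\Delta^2c_n=c_{n+1}-2c_n+c_{n-1}$. After
division by $\sqrt{\eta_i\eta_r}$ the data are (see Theoretical Details)
\begin{equation}
z_n=u_n+Q_n+\nu_n,\qquad Q_n=\Delta^2Z_n+kX_n . \label{eq:data}
\end{equation}
The signal is $u_n=\alpha\Delta^2\bar x_n/\sqrt{\eta_i}$, where $\bar x_n$ is
the GW-induced displacement averaged with weight $g$ over step $n$. The loss
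noise $\nu_n$ is independent of the source. It has the form of $Q_n$, with
$X_n$ and $Y_n$ replaced by independent white Gaussian noises of variances
\begin{equation}
\ell_X=\frac{1-\eta_i}{2\eta_i},\qquad
\ell_Y=\frac{1-\eta_i\eta_r}{2\eta_i\eta_r}.
\end{equation}

We consider weak signals and estimators with unit response,
$\partial\langle\hat u_n\rangle/\partial u_j=\delta_{nj}$ at $u=0$. Their
noise spectrum at $\omega=\Omega\tau\in[-\pi,\pi]$ is
$S(\omega)=\lim_{N\to\infty} N^{-1}\langle|\sum_{n=1}^N\hat u_ne^{in\omega}|^2\rangle$,
evaluated at $u=0$. The benchmark is
\begin{equation}
S_v(\omega)=\sigma_Y^2D^2+\sigma_X^2k^2(1-bD)^2,\qquad
D=4\sin^2\frac\omega2,\qquad \sigma_{X,Y}^2=v+\ell_{X,Y}. \label{eq:bench}
\end{equation}
Vacuum input gives $v=1/2$. Squeezed vacuum with squeeze factor $R$, rotated
without loss to the best angle at every frequency, gives $v=e^{-2R}/2$. The
spectrum $S_0$ is that of the loss noise alone. The two-sided displacement
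noise is $\eta_i\tau S/(\alpha D)^2$. As $\tau\to0$, Eq.~(\ref{eq:bench})
therefore takes the familiar form \cite{kimble}
\begin{equation}
S_x=\frac{\eta_i\hbar}{m\Omega^2}
\left(\frac{\sigma_Y^2}{\mathcal K}+\sigma_X^2\mathcal K\right),\qquad
\mathcal K=\frac{\Omega_q^2}{\Omega^2}.
\end{equation}

Our source emits the same state in every step. Let $d=\sqrt{2\pi k}$ and
$a=d/k$. Since $[X,Z]=i$ and $ad=2\pi$, the observables $X \bmod a$ and
$Z\bmod d$ commute. A \textit{grid state of width $v$} is one in which they
are distributed as they would be if $X$ and $Y$ were independent centered
Gaussian variables of variance $v$. This is the usual noise model for grid
states \cite{menicucci}, and their squeezing is $-10\log_{10}(2v)$ dB. We show
below that states of finite energy realize it exactly. For small $v$ they hold
about $1/(4v)$ photons, twice as many as squeezed vacuum of the same variance.

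\section{Results}
For a perfect grid, $Z_n$ and $kX_n$ are multiples of $d$, and so is $Q_n$.
Both the shot noise and the back-action of the source then vanish from
$z_n\bmod d$. Finite width and loss leave a Gaussian residue, which is
occasionally large enough to be mistaken for a lattice step. The cost of these
events is measured by
\begin{equation}
\varepsilon(\mu)=\frac{\beta(\mu)}{1-\beta(\mu)},\qquad
\beta(\mu)=2\sqrt{\pi\mu}\sum_{j\ge1}j\,e^{-j^2\mu}. \label{eq:eps}
\end{equation}
We assume $\beta<1$ throughout. For large $\mu$,
$\varepsilon\simeq2\sqrt{\pi\mu}\,e^{-\mu}$.

\textit{Result 1 (independent pulses).} Let
$\sigma^2=6\sigma_Y^2+(1-4b+6b^2)k^2\sigma_X^2$ be the variance of a process
with spectrum $S_v$, and let $\rho_1,\rho_2$ be its correlation coefficients
at lags one and two. For independent grid states of width $v$ there is an
explicit $d$-periodic function $w$ such that $\hat u_n=w(z_n)$ has unit
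response and, at every frequency,
\begin{equation}
S(\omega)\le S_v(\omega)+\left(1+2|\rho_1|^3+2|\rho_2|^3\right)
\varepsilon(\mu)\,\sigma^2,\qquad \mu=\frac{\pi k}{4\sigma^2}.
\label{eq:r1}
\end{equation}
In particular, for $b=1/6$ and $k=\sqrt{12}\,\sigma_Y/\sigma_X$,
\begin{equation}
S(\omega)\le\left[1+1.35\,\varepsilon(\mu)\right]S_v(\omega),\qquad
\mu=\frac{\pi}{8\sqrt3\,\sigma_X\sigma_Y}. \label{eq:r1b}
\end{equation}

As an example take $\eta_i=\eta_r=0.95$ and 15 dB states. Then
$\sigma_X^2=0.0421$, $\sigma_Y^2=0.0698$, $k=4.46$, $\mu=4.18$, and
$\varepsilon=0.125$. The excess term in Eq.~(\ref{eq:r1}) is $0.105$. The
noise is within 0.7 dB of lossless frequency-dependent squeezing over the
whole band, which extends to $\pi/\tau\approx1.5\,\Omega_q$.

The established schemes can be compared in the same detector, with the same
squeezing and efficiencies. A filter that loses a fraction $\Lambda$ of the
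light raises $v$ by at least $\Lambda(1/2-v)$. The EPR scheme replaces $v$ by
$1/(2\cosh2R)$ even if its idler suffers no loss \cite{ma}. In the example,
$\partial S_v/\partial v\ge k^2/(1+k^2/36)=12.8$ at all frequencies. The EPR
excess is thus at least $0.20$, and the filter excess is at least
$6.2\Lambda$. Grid states are quieter than the EPR scheme at every frequency,
and quieter than a filter wherever $\Lambda>1.7\%$. A 300 m cavity with 60 ppm
round-trip loss, and with half-width and detuning both 45 Hz, has
$\Lambda\approx10\%$ at low frequencies. Table~\ref{tab} shows that grid
states then gain 2.8 dB.

\begin{table}[h]
\caption{Reduction of radiation pressure noise ($\omega\to0$) relative to
vacuum input, evaluated from Eqs.~(\ref{eq:bench}) and (\ref{eq:r1}) for
15 dB states and $\eta_i=\eta_r=0.95$.}
\label{tab}
\begin{tabular}{lc}
\hline
Injected light & Noise reduction\\
\hline
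Squeezed vacuum, filter with $\Lambda=10\%$ and no dephasing & 7.6 dB\\
EPR beams, lossless idler & 9.6 dB\\
Independent grid states, no filter & at least 10.4 dB\\
Squeezed vacuum, lossless filter & 11.0 dB\\
\hline
\end{tabular}
\end{table}

No other injected state can do much better, and independent Gaussian pulses
cannot do as well. To state this, let $J$ be the Fisher information matrix of
$z_1,\ldots,z_N$ for $u_1,\ldots,u_N$ at $u=0$, with $N$ even. Let $\Sigma_0$
be the covariance matrix of the loss noise, with $\eta_i<1$. The quantity
$\mathcal E=N^{-1}{\rm Tr}(\Sigma_0J)$ is the average fraction of the
loss-limited information that the detector obtains.

\textit{Result 2 (optimality).} Every injected state, however entangled across
time steps or with separately measured idlers, has $J\le\Sigma_0^{-1}$ and
hence $\mathcal E\le1$. The grid states of Eq.~(\ref{eq:r1b}) achieve
\begin{equation}
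\liminf_{v\to0}\mathcal E\ge\frac1{1+1.35\,\varepsilon(\mu_0)},\qquad
\mu_0=\frac{\pi}{8\sqrt{3\ell_X\ell_Y}}. \label{eq:r2a}
\end{equation}
Independent Gaussian pulses, with arbitrary squeeze factors and angles that
may change from step to step, obey
\begin{equation}
\mathcal E\le\frac12+\frac{L}{2(L+k)},\qquad L=\max_\omega S_0(\omega).
\label{eq:r2b}
\end{equation}

For the efficiencies of the example, with $k=\sqrt{12\ell_Y/\ell_X}$, these
bounds are $0.97$ and $0.58$. As the losses go to zero in a fixed ratio, they
tend to $1$ and $1/2$.

Result 1 has a limited bandwidth, because $\mu$ falls as $\tau$ is reduced at
fixed $\Omega_q$. This limit disappears if the source emits independent blocks
of $M$ steps, each of duration $T=M\tau$.

\textit{Result 3 (any bandwidth).} For every $M\ge3$ there is a block state of
finite energy with the following properties. Up to a Gaussian unitary, two of
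its modes carry grids and the other $M-2$ are squeezed. Independent copies of
it admit an estimator with unit response whose noise, in the continuous limit
$M\to\infty$ at fixed $T$ and $\lambda=\Omega_qT$, satisfies at every
frequency $\Omega$
\begin{equation}
\frac{S}{S_v}\le1+C\,\varepsilon(\mu)\,
\frac{s_0^2+(\Omega T)^2s_1^2}{\sigma_Y^2(\Omega T)^4+\sigma_X^2\lambda^4},
\qquad \mu=\frac{\pi\lambda^2}{4s_0s_1}. \label{eq:r3}
\end{equation}
Here $C\le6$,
$s_0^2=24\sigma_Y^2+\frac{26}{35}\lambda^4\sigma_X^2$, and
$s_1^2=8\sigma_Y^2+\frac{2}{105}\lambda^4\sigma_X^2$. In particular, for
$\lambda^4=105\,\sigma_Y^2/\sigma_X^2$,
\begin{equation}
S\le\left[1+1.2\,\varepsilon(\mu)\right]S_v,\qquad
\mu=\frac{\pi\sqrt{7/68}}{4\sigma_X\sigma_Y}
\approx\frac{0.252}{\sigma_X\sigma_Y}. \label{eq:r3b}
\end{equation}

In the example this gives $\mu=4.65$ and an excess below 0.4 dB at all
frequencies. For $\Omega_q=2\pi\times60$ Hz it calls for about 210 grid states
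per second, whatever the bandwidth or frequency resolution. Result 3 does
require the source to prepare correlations within a block, and any loss in
that preparation must be counted in $\eta_i$. The source of Result 1 needs no
correlations between steps.

These results are theoretical, and no experiment or simulation is reported.
Optical grid states have been produced \cite{konno,larsen}, but with a quality
far below that assumed in the example. For all the schemes compared, the model
omits phase noise, fluctuations of $k$, and loss during the interaction.
Classical noise would add to $\sigma^2$ and lower $\mu$, and the response of
$w$ is linear only for $|u_n|$ well below $d/2$. Result 2 concerns the fixed
readout, so it does not restrict variational readout or internal squeezing.
Within this scope, broadband reduction of quantum noise down to the loss floor
needs neither a filter cavity nor entangled input light.

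\section{Theoretical Details}
\textit{Input-output relation.} The amplitude $X_n^{\rm in}$ is conserved
during step $n$ and exerts the force $\hbar\alpha g(t-n\tau)X_n^{\rm in}$. The
phase quadrature gains $\alpha\int g(t-n\tau)x(t)\,dt$. The response of a free
mass to a unit impulse at $t'$ is $(t-t')/m$. For an earlier step $j$, the
average of $t-t'$ over the two profiles is exactly $(n-j)\tau$. Hence
\begin{equation}
Y_n^{\rm out}=Y_n^{\rm in}+kbX_n^{\rm in}+k\sum_{j<n}(n-j)X_j^{\rm in}
+\alpha\bar x_n+A+Bn ,
\end{equation}
where $A$ and $B$ contain the initial position and momentum. The second
difference removes $A+Bn$ and turns the sum into $X_n^{\rm in}$. Each loss is
a beamsplitter that mixes in vacuum. After rescaling, injection loss adds the
variance $\ell_X$ to both quadratures, and readout loss adds
$(1-\eta_r)/(2\eta_i\eta_r)=\ell_Y-\ell_X$ to the phase quadrature. This gives
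Eq.~(\ref{eq:data}). The $Q_n$ commute with each other because $\Delta^2$ is
symmetric, and the same holds for the $\nu_n$. The data are therefore
distributed as a sum of independent classical random vectors.

For a sequence $c$ of finite support we write
\begin{equation}
Q[c]=\sum_nc_nQ_n=\sum_n\left[(\Delta^2c_n)Z_n+kc_nX_n\right], \label{eq:Qc}
\end{equation}
and likewise $z[c]=\sum_n c_nz_n$. We denote by $e_n$ the Gaussian process
obtained from $Q_n+\nu_n$ by replacing all $X_n,Y_n$ with independent centered
Gaussian variables of variance $v$. Its spectrum is $S_v$.

\textit{Grid states of finite energy.} Let $[X,Z]=i$ and $ad=2\pi$. For a
wavefunction $\psi(X)$, the joint density of
$(\xi,\zeta)=(X\bmod a,\,Z\bmod d)$ is $|\Psi|^2$, where
$\Psi(\xi,\zeta)=d^{-1/2}\sum_j\psi(\xi+ja)e^{-ija\zeta}$ is the Zak transform
\cite{zak}. For a Schwartz function $\phi$ on the plane, define the
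superposition of displaced combs \cite{gkp}
\begin{equation}
(U\phi)(X)=d^{-1/2}\sum_j\int\phi(X-ja,\zeta)\,e^{ija\zeta}\,d\zeta .
\end{equation}
By Poisson summation its Zak transform is
$\sum_{j,l}\phi(\xi+ja,\zeta+ld)e^{-ija\zeta}$.

Put $\phi_\theta=\phi\,e^{i(\theta_1\xi+\theta_2\zeta)}$, and average uniformly
over $|\theta_1|\le d/2$ and $|\theta_2|\le a/2$. All cross terms in
$|\Psi|^2$ vanish, leaving $\sum_{j,l}|\phi(\xi+ja,\zeta+ld)|^2$. In
particular, the average of $\|U\phi_\theta\|^2$ is $\|\phi\|^2$. Now take
$\phi=\sqrt f$, with $f$ any nondegenerate Gaussian density. The average of
$|U\phi_\theta\rangle\langle U\phi_\theta|$ is then a normalized state whose
modular distribution is exactly $f$ wrapped onto the cell.

Direct calculation gives $ZU=U(-i\partial_\xi)$ and
$XU=U(\xi+i\partial_\zeta)$. Since $\theta$ is bounded, the norm identity
shows that the second moments are finite. For a grid of width $v$, the
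variables $\xi$ and $\zeta-kb\xi$ are independent with variance $v$, so
$\|\partial_\zeta\phi\|^2=\|(\partial_\xi+kb\partial_\zeta)\phi\|^2=1/(4v)$.
By the triangle inequality, the rms values of $X$ and $Y$ are
$1/(2\sqrt v)+O(1)$ as $v\to0$, which gives the photon number quoted above.

The construction extends to a Gaussian density $f$ of several canonical pairs
and of one quadrature from each of several further modes. One applies $U$ to
each pair, with its own $\theta$, and keeps the remaining variables as
arguments of the wavefunction. Only the pairs are then wrapped.

\textit{Removing the lattice.} Let $e$ be a centered Gaussian variable with
density $f$ and variance $\sigma^2$, and let $\mu=d^2/(8\sigma^2)$. Define
\begin{equation}
P(z)=\sum_jf(z+jd),\qquad I=\int_0^d\frac{P'^2}{P}\,dz,\qquad
w(z)=-\frac{P'(z)}{I\,P(z)} . \label{eq:w}
\end{equation}
The function $w$ is smooth, odd, and $d$-periodic. Integration by parts gives
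$\langle w'(e)\rangle=1$, which is the unit response. It also gives
$\langle e\,w(e)\rangle=\sigma^2\langle w'(e)\rangle=\sigma^2$. Since
$\langle w^2\rangle=1/I$, the error $r=w(e)-e$ is uncorrelated with $e$ and
has variance $1/I-\sigma^2$.

To bound this variance, let $z=e\bmod d$ and $f_j=f(z+jd)$. The conditional
mean of $e$ given $z$ is $-\sigma^2P'/P$, so
\begin{equation}
\sigma^2-\sigma^4I=\langle{\rm Var}(e|z)\rangle
=d^2\sum_{l<l'}(l'-l)^2\int_0^d\frac{f_lf_{l'}}{P}\,dz .
\end{equation}
We use $P\ge f_l+f_{l'}$ and sum over $l$ at fixed $j=l'-l$. This yields
\begin{equation}
\sigma^2-\sigma^4I\le d^2\sum_{j\ge1}j^2f(jd/2)\int_{-\infty}^{\infty}
\frac{e^{-t^2/2\sigma^2}\,dt}{2\cosh(jdt/2\sigma^2)}
\le\pi\sigma^2d\sum_{j\ge1}jf(jd/2)=\sigma^2\beta(\mu).
\end{equation}
Thus $\sigma^2I\ge1-\beta$, and
\begin{equation}
\langle r^2\rangle\le\varepsilon(\mu)\,\sigma^2 . \label{eq:var}
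\end{equation}

We need two further facts. (a) The error $r$ is uncorrelated with every
variable that is jointly Gaussian with $e$, because such a variable is a
multiple of $e$ plus a part independent of $e$. (b) If $e$ and $e'$ are
jointly Gaussian with correlation coefficient $\rho$, their errors have a
correlation coefficient of magnitude at most $|\rho|^3$. Indeed, each error is
odd and orthogonal to the linear function, so its Hermite expansion starts at
degree three. Normalized Hermite polynomials of $e$ and $e'$, of degrees $j$
and $l$, have covariance $\delta_{jl}\rho^j$. The Cauchy-Schwarz inequality
then gives (b).

\textit{Proof of Result 1.} The joint law of the $Q_n$ modulo $d$ is fixed by
the expectations of $e^{iaQ[c]}$ for integer sequences $c$ of finite support.
Equation (\ref{eq:Qc}), together with $ak=d$ and $ad=2\pi$, gives
\begin{equation}
e^{iaQ[c]}=(-1)^{\sum_nc_n\Delta^2c_n}
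\prod_ne^{ia(\Delta^2c_n)Z_n}\,e^{idc_nX_n}.
\end{equation}
The sign, which comes from separating the exponentials, is $+1$ because
$\sum_nc_n\Delta^2c_n=2\sum_n(c_nc_{n+1}-c_n^2)$ is even. Each $\Delta^2c_n$
is an integer, so every factor is a function of $Z_n\bmod d$ and
$X_n\bmod a$. By the definition of the source, the expectation is that of the
classical Gaussian model. The sequence $z_n\bmod d$ therefore has exactly the
law of $(u_n+e_n)\bmod d$.

With $w$ from Eq.~(\ref{eq:w}), the estimator has unit response, and at $u=0$
it is distributed as $e_n+r_n$. By (a) its spectrum is $S_v$ plus the spectrum
of $r_n$. The latter is at most the sum of the absolute autocovariances of
$r_n$. Since $e_n$ is uncorrelated beyond lag two, (b) and Eq.~(\ref{eq:var})
give Eq.~(\ref{eq:r1}).

For $b=1/6$ and $k^2\sigma_X^2=12\sigma_Y^2$ we have $\sigma^2=12\sigma_Y^2$,
$\rho_1=-1/9$, and $\rho_2=1/9$. Also
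$S_v=\sigma_Y^2(\frac43D^2-4D+12)\ge\frac34\sigma^2$. Equation (\ref{eq:r1b})
follows from $\frac43(1+\frac4{729})<1.35$.

\textit{Proof of Result 2.} The Gaussian vector $u+\nu$ has Fisher matrix
$\Sigma_0^{-1}$. The data are obtained from it by adding $Q$ and appending any
idler outcomes, all of which are independent of $u$ and $\nu$. Such processing
cannot increase Fisher information, so $J\le\Sigma_0^{-1}$. This is an
elementary case of the known loss limits \cite{dbs,miao}.

For grid states, let $\Sigma_v$ be the covariance matrix of $e_1,\ldots,e_N$.
By Eq.~(\ref{eq:r1b}) the covariance matrix of $\hat u$ is at most
$(1+1.35\varepsilon)\Sigma_v$. The Cram\'er-Rao inequality gives
$J\ge\Sigma_v^{-1}/(1+1.35\varepsilon)$, and letting $v\to0$ gives
Eq.~(\ref{eq:r2a}).

For independent Gaussian pulses, $J=(\Sigma_0+\Sigma_Q)^{-1}$, where
$\Sigma_Q$ is the covariance matrix of $Q$. The covariance matrix $V_n$ of
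$(X_n,Z_n)$ obeys the uncertainty relation with either sign $\chi_n=\pm1$,
\begin{equation}
V_n+\frac{i\chi_n}{2}\begin{pmatrix}0&1\\-1&0\end{pmatrix}\ge0 .
\end{equation}
As in the partial transposition test \cite{simon}, the sign can be chosen
separately for each pulse. Applying the linear map of Eq.~(\ref{eq:data}) and
summing over pulses gives $\Sigma_Q+ik\Gamma\ge0$. Here $\Gamma$ is real,
antisymmetric, and tridiagonal, with $\Gamma_{n,n+1}=(\chi_n-\chi_{n+1})/2$.
Choose $(\chi_1,\chi_2,\ldots)=(+,-,-,+,+,-,-,\ldots)$. Then $\Gamma$ consists
of $N/2$ blocks of size two and is orthogonal. Testing the inequality on
$y-i\Gamma y$, with $y$ real, gives
\begin{equation}
y^T\Sigma_Qy+(\Gamma y)^T\Sigma_Q(\Gamma y)\ge2k|y|^2 . \label{eq:pair}
\end{equation}

Suppose that the eigenvectors of $\Sigma_Q$ with eigenvalues below $k$ spanned
more than $N/2$ dimensions. Their span would contain both $y$ and $\Gamma y$
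for some $y\ne0$, contradicting Eq.~(\ref{eq:pair}). Hence $\Sigma_Q\ge k$ on
a subspace of dimension $N/2$. Since $\Sigma_0\le L$, the ratio
$y^T\Sigma_0y/y^T(\Sigma_0+\Sigma_Q)y$ is at most $L/(L+k)$ there. By the
min-max principle, $N/2$ eigenvalues of $\Sigma_0J$ are at most $L/(L+k)$. The
others are at most one, which proves Eq.~(\ref{eq:r2b}).

\textit{Proof of Result 3.} Consider the block $n=1,\ldots,M$, and let $Q_B[c]$
be the part of the last sum in Eq.~(\ref{eq:Qc}) that belongs to it. The
commutator telescopes to boundary terms,
\begin{equation}
\left[Q_B[c],Q_B[c']\right]=ik(W_M-W_0),\qquad
W_n=c_nc'_{n+1}-c'_nc_{n+1}. \label{eq:wr}
\end{equation}
Let $H_0(t)=(1-|t|)^2(1+2|t|)$ and $H_1(t)=t(1-|t|)^2$ for $|t|\le1$, and let
both vanish otherwise. Define templates
$c^{(i)}_n\propto H_i\big((n-\frac12)/(M-1)\big)$ for $i=0,1$. We normalize
them so that their values at $n=0,1$ are $(1,1)$ and $(-\frac12,\frac12)$,
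respectively. They vanish outside $2-M\le n\le M-1$ and have $W_0=1$. Let
$c^{(i,j)}$ denote their translates by $jM$.

Put $A_i=Q_B[c^{(i,0)}]$ and $A_i'=Q_B[c^{(i,1)}]$. Equation (\ref{eq:wr})
gives $[A_0,A_1]=-ik$ and $[A_0',A_1']=ik$, and the two pairs commute with
each other. The interior observables $Q_2,\ldots,Q_{M-1}$ involve only this
block. They are linearly independent and commute with each other and with both
pairs. A linear canonical transformation therefore maps these observables, up
to scale, to the quadratures of two modes and to one quadrature of each
remaining mode.

Let $\sigma_i^2$ be the variance of $e[c^{(i)}]$. Choose the spacings
$d_i=\sigma_i\sqrt{2\pi k/(\sigma_0\sigma_1)}$, so that $d_0d_1=2\pi k$. The
construction above supplies a state of finite energy in which $A_i$ and $A_i'$
modulo $d_i$, together with the interior $Q_n$, have the joint law of the
classical model of variance $v$. The source emits this state in every block.
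Each $Q[c^{(i,j)}]$ is the sum of $A_i'$ from one block and $A_i$ from the
next. The interior $z_n$ and the $z[c^{(i,j)}]\bmod d_i$ thus have exactly the
joint law that they would have for $z=u+e$.

Set $\hat u_n=z_n$ at interior steps. Fix the two values at each boundary by
requiring $\hat u[c^{(i,j)}]=w_i(z[c^{(i,j)}])$, where $w_i$ is
Eq.~(\ref{eq:w}) for $\sigma_i$ and $d_i$. Both $w_i$ have
$\mu=\pi k/(4\sigma_0\sigma_1)$. This estimator has unit response. At $u=0$ it
is distributed as $e$ plus the errors
$r^{(0,j)}(\frac12,\frac12)+r^{(1,j)}(-1,1)$ on the steps $jM$ and $jM+1$.

By (a) these errors are uncorrelated with $e$. By (b) their correlation matrix
has norm at most $C$, defined as the largest row sum of $|\rho|^3$ over the
correlation coefficients of the $e[c^{(i,j)}]$. Only equal and adjacent
boundaries are correlated, so $C\le6$. The two error patterns have squared
Fourier magnitudes $\cos^2(\omega/2)\le1$ and $D$. With one boundary per $M$
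steps, Eq.~(\ref{eq:var}) gives, for every finite $M$,
\begin{equation}
S(\omega)\le S_v(\omega)+\frac{C\,\varepsilon(\mu)}{M}
\left(\sigma_0^2+D\sigma_1^2\right). \label{eq:block}
\end{equation}

Now put $k=\lambda^2/M^2$ and $\omega=\Omega T/M$, and let $M\to\infty$. The
$H_i$ are continuously differentiable and piecewise cubic, so the Riemann sums
converge. We obtain $M^3\sigma_0^2\to s_0^2$ and $M\sigma_1^2\to s_1^2$, with
\begin{equation}
s_i^2=\int_{-1}^1\left(\sigma_Y^2H_i''^{\,2}
+\lambda^4\sigma_X^2H_i^2\right)dt . \label{eq:si}
\end{equation}
These integrals have the values stated in Result 3. Also
$M^4S_v\to\sigma_Y^2(\Omega T)^4+\sigma_X^2\lambda^4$, so
Eq.~(\ref{eq:block}) becomes Eq.~(\ref{eq:r3}).

For $\lambda^4\sigma_X^2=105\sigma_Y^2$ we have $s_0^2=102\sigma_Y^2$ and
$s_1^2=10\sigma_Y^2$. The two templates at one boundary are uncorrelated by
parity. For adjacent boundaries, the bilinear form of Eq.~(\ref{eq:si}) gives
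the covariances $\frac32\sigma_Y^2$ between two $H_0$ templates,
$\frac54\sigma_Y^2$ between two $H_1$ templates, and
$\pm\frac{11}4\sigma_Y^2$ for mixed pairs. All off-diagonal $|\rho|$ are at
most $1/8$, so $C\le1+4/512$. Finally, $(102+10y)/(105+y^2)<1.18$ for all
$y\ge0$. This proves Eq.~(\ref{eq:r3b}).

\end{document}
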